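\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Pf}{\operatorname{Pfaff}}
\newcommand{\Gram}{\operatorname{Gram}}
\title{A short proof of the decomposition of Global Conformal Invariants that are polynomial in the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Alexakis, which settles the conjecture of Deser and Schwimmer for integrands containing no derivatives of the curvature. The theorem says that a curvature polynomial with conformally invariant integral is a polynomial in the Weyl tensor plus a multiple of the Chern-Gauss-Bonnet integrand. In dimension $n$, we record the polynomial, modulo its Weyl terms, in one function of $n-1$ vectors. Plane waves on a flat torus show that this function vanishes on linearly dependent vectors, and a reflection then shows that it is a multiple of their Gram determinant.
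\end{abstract}

\section{Introduction}

\subsection{Statement of the problem.}

Fix an even dimension $n\ge 2$. By a \emph{scalar Riemannian invariant} $P(g)$ we mean a real linear combination of complete contractions of the curvature tensor $R_{ijkl}$ of a metric $g$ and of its covariant derivatives. It has \emph{weight} $-n$ if $P(t^2g)=t^{-n}P(g)$ for all constants $t>0$. The problem is to describe the invariants of weight $-n$ such that
\begin{equation}
\label{hyp}
\int_M P(e^{2\phi}g)\,dV_{e^{2\phi}g}=\int_M P(g)\,dV_g
\end{equation}
for all closed orientable $n$-dimensional Riemannian manifolds $(M,g)$ and all $\phi\in C^\infty(M)$.

Three kinds of examples are at hand: the \emph{scalar conformal invariants} $W(g)$, which satisfy $W(e^{2\phi}g)=e^{-n\phi}W(g)$ pointwise; the divergences of natural vector fields; and the Chern-Gauss-Bonnet integrand $\Pf(R_{ijkl})$. Deser and Schwimmer \cite{DS} conjectured that these span all the solutions. Our subject is the main theorem of \cite{A1}, whose proof is begun there and completed in \cite{A2}:

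\begin{theorem}[Alexakis]
\label{main}
Let $P(g)$ be a linear combination of complete contractions of weight $-n$ with no covariant derivatives, that is, of the form
\begin{equation}
\label{contr}
contr(R_{i_1j_1k_1l_1}\otimes\dots\otimes R_{i_{n/2}j_{n/2}k_{n/2}l_{n/2}}).
\end{equation}
If $P(g)$ satisfies (\ref{hyp}), then
\begin{equation}
\label{concl}
P(g)=W(g)+c\cdot\Pf(R_{ijkl}),
\end{equation}
where $c$ is a constant and $W(g)$ is a linear combination of complete contractions of $n/2$ copies of the Weyl tensor. In particular, $W(g)$ is a scalar conformal invariant of weight $-n$.
\end{theorem}

We prove this using only linear algebra and the textbook formulas recalled in subsection \ref{ids}.

\subsection{Earlier work: Global conformal invariants and Lovelock's theorem.}

The original proof rests on the ``super divergence formula'' of \cite{A1}. To derive it, one transfers an integral identity to all dimensions $N\ge n$, integrates by parts repeatedly, lets $N\to\infty$, and establishes several families of cancellations. Nested inductions in \cite{A2} then show that the solution of (\ref{hyp}) is unique up to scale, modulo Weyl terms, so that it must be the Pfaffian. We keep this last reduction to a uniqueness statement, but need neither the formula nor the inductions.

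Alexakis later proved the whole conjecture, in the monograph \cite{Abook} and its companion papers. Boulanger, Fran\c{c}ois and Lazzarini \cite{BFL} treat the general problem by BRST cohomology. The cases of metric-independent integrals and of locally conformally flat metrics go back to Gilkey \cite{G} and to Branson, Gilkey and Pohjanpelto \cite{BGP}. Murcia \cite{M} studies the related problem of classifying Lagrangians whose traced field equations have second order. We do not consider integrands with derivatives of the curvature here.

Closest to our method is a recent proof of Lovelock's classification \cite{L} of divergence-free tensors, due to Navarro and Navarro \cite[Proposition 2.3]{NN}; see also Fox, Navarro and Navarro \cite[\S 4.8]{FNN}. They evaluate a polarized tensor on squares of vectors and identify the result, by orthogonalization, with a Gram determinant. We use the same two devices, and Lemma \ref{pfaff} below is a version of \cite[Lemma 4.14]{FNN}. Their hypothesis $\nabla^iT_{ij}=0$ directly supplies an invariance under adding one vector to another, which is what orthogonalization requires. In our problem $T$ is the derivative of $P$ with respect to the Schouten tensor, and (\ref{hyp}) gives only the scalar equation $\nabla^i\nabla^jT_{ij}=0$. The point of Section \ref{gram} is that this weaker information is enough.

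Expanding about the flat metric in momentum space is standard in physics, and is done already in \cite{DS}. Turning integral identities into polynomial ones is likewise familiar from the theory of null Lagrangians \cite{BCO}.

\subsection{Outline of the proof.}

In Section \ref{back} we attach to $P$ a function $\sigma_P$ of $n-1$ vectors, its \emph{symbol}. If the symbol is zero, then $P$ depends only on the Weyl tensor; the symbol of the Pfaffian is the Gram determinant. In Section \ref{waves} we use (\ref{hyp}), for the only time, to obtain one identity for $\sigma_P$. In Section \ref{gram} we deduce that $\sigma_P$ is a multiple of the Gram determinant, which proves the theorem.

\section{Background material.}
\label{back}

\subsection{Notation and identities.}
\label{ids}

Write $n=2m+2$. Let $\delta$ be the Euclidean metric and $e_1,\dots,e_n$ the standard basis of $\mathbb{R}^n$. We identify vectors with covectors and put $v^2=v\otimes v$. These squares span the symmetric 2-tensors.

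Let $\mathcal{R}$ be the space of 4-tensors on $\mathbb{R}^n$ with the algebraic symmetries of a curvature tensor, including the first Bianchi identity. It contains the Kulkarni-Nomizu product of any two symmetric 2-tensors:
$$(h*h')_{ijkl}=h_{ik}h'_{jl}+h_{jl}h'_{ik}-h_{il}h'_{jk}-h_{jk}h'_{il}.$$
For vectors $a,b$ put $[a,b]=a^2*b^2$. Then, for all $\alpha,\beta\in\mathbb{R}$,
\begin{equation}
\label{bracket}
[a,b]_{ijkl}=(a_ib_j-a_jb_i)(a_kb_l-a_lb_k),\qquad
[\alpha a+\beta b,b]=\alpha^2[a,b].
\end{equation}
The tensors $[a,b]$ span $\mathcal{R}$. Indeed $\langle R,[a,b]\rangle=4R(a,b,a,b)$, so an element of $\mathcal{R}$ orthogonal to all of them has zero sectional curvature, and hence is zero.

We need two facts from Riemannian geometry; see \cite[Chapter 1]{B}. The sign convention for curvature does not affect Theorem \ref{main}, and we take $R_{1212}>0$ on the round sphere. First,
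\begin{equation}
\label{weyl}
R=\mathcal{W}+A*g,
\end{equation}
where $A$ is a symmetric 2-tensor and $\mathcal{W}_{ijkl}$ is the Weyl tensor, which is multiplied by $e^{2\phi}$ when $g$ is. (For $n\ge4$, $A$ is the Schouten tensor. For $n=2$, (\ref{weyl}) holds with $\mathcal{W}=0$.) Second, the linearization of $g\mapsto R_{ijkl}$ at $g=\delta$ is the operator
$$(Lh)_{ijkl}=-\tfrac12\big(\partial_i\partial_kh_{jl}+\partial_j\partial_lh_{ik}-\partial_i\partial_lh_{jk}-\partial_j\partial_kh_{il}\big).$$
In particular, for a constant symmetric tensor $h$,
\begin{equation}
\label{wave}
L\big(e^{\sqrt{-1}\,a\cdot x}\,h\big)=\tfrac12\,e^{\sqrt{-1}\,a\cdot x}\;a^2*h.
\end{equation}

\subsection{The polarization of $P(g)$ and its symbol.}

Let $P(g)$ be any linear combination of contractions (\ref{contr}). Inserting $m+1$ independent tensors in the contractions and symmetrizing, we obtain a symmetric, $O(n)$-invariant, $(m+1)$-linear form $p$ on $\mathcal{R}$ with
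$$P(g)=p(R,\dots,R),$$
where $R$ is written in any orthonormal frame.

\begin{definition}
The symbol of $P$ is the following function of $2m+1=n-1$ vectors in $\mathbb{R}^n$:
$$\sigma_P(v,a_1,b_1,\dots,a_m,b_m)=p\big(v^2*\delta,[a_1,b_1],\dots,[a_m,b_m]\big).$$
\end{definition}

The symbol depends linearly on $P$. It is a quadratic form in each vector separately, and it is unchanged when one orthogonal map is applied to all the vectors. When their different roles do not matter, we call the vectors $x_1,\dots,x_{n-1}$. We write $\Gram(x_1,\dots,x_{n-1})=\det(x_i\cdot x_j)$.

\begin{lemma}
\label{kernel}
If $\sigma_P=0$, then $P(g)=p(\mathcal{W},\dots,\mathcal{W})$.
\end{lemma}

{\it Proof:} The $v^2$ span the symmetric 2-tensors and the $[a,b]$ span $\mathcal{R}$. So $p$ vanishes whenever its first argument, and by symmetry any argument, has the form $A*\delta$. Now expand $p(R,\dots,R)$ using (\ref{weyl}). $\Box$

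\medskip

We normalize the Pfaffian so that, in an orthonormal frame,
\begin{equation}
\label{defpf}
\Pf(R_{ijkl})=2^{-n}\,\epsilon^{i_1\dots i_n}\epsilon^{j_1\dots j_n}
R_{i_1i_2j_1j_2}\cdots R_{i_{n-1}i_nj_{n-1}j_n},
\end{equation}
where $\epsilon$ is the permutation symbol. Since $\epsilon^{i_1\dots i_n}\epsilon^{j_1\dots j_n}=\det(\delta^{i_rj_s})$, this is a linear combination of contractions (\ref{contr}).

\begin{lemma}
\label{pfaff}
$\sigma_{\Pf}=\Gram$.
\end{lemma}

{\it Proof:} By (\ref{bracket}), the polarization of (\ref{defpf}) takes the value $\det(a_0,b_0,\dots,a_m,b_m)^2$ on $[a_0,b_0],\dots,[a_m,b_m]$. Since $v^2*\delta=\sum_i[v,e_i]$, we get
$$\sigma_{\Pf}(v,a_1,b_1,\dots,a_m,b_m)=\sum_{i=1}^n\det(v,e_i,a_1,b_1,\dots,a_m,b_m)^2.$$
This is the sum of the squares of the maximal minors of the matrix with columns $v,a_1,b_1,\dots,a_m,b_m$. By the Cauchy-Binet formula it is their Gram determinant. $\Box$

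\section{The plane wave formula.}
\label{waves}

From now on $P(g)$ satisfies the hypotheses of Theorem \ref{main}.

\begin{proposition}
\label{pw}
For all $a_1,b_1,\dots,a_m,b_m\in\mathbb{R}^n$,
\begin{equation}
\label{pwf}
\sigma_P(a_1+\dots+a_m,\,a_1,b_1,\dots,a_m,b_m)=0.
\end{equation}
\end{proposition}

{\it Proof:} On the torus $\mathbb{T}=\mathbb{R}^n/2\pi\mathbb{Z}^n$, take a smooth function $\phi$ and smooth symmetric 2-tensors $h_1,\dots,h_m$, and put $h_0=\phi\,\delta$. For small $t=(t_0,\dots,t_m)$ consider the metric
$$g_t=e^{t_0\phi}(\delta+t_1h_1+\dots+t_mh_m)=\delta+\sum_{j=0}^m t_jh_j+O(|t|^2).$$
In the orthonormal frame $g_t^{-1/2}e_i=e_i+O(|t|)$, its curvature is $X_t+O(|t|^2)$, where $X_t=\sum_{j=0}^m t_jLh_j$. Its volume element is $(1+O(|t|))\,dx$. Hence
$$\int_{\mathbb{T}}P(g_t)\,dV_{g_t}=\int_{\mathbb{T}}p(X_t,\dots,X_t)\,dx+O(|t|^{m+2}).$$
The left side is a smooth function of $t$ which, by (\ref{hyp}), does not depend on $t_0$. So its Taylor coefficient of $t_0t_1\cdots t_m$ vanishes:
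\begin{equation}
\label{multi}
\int_{\mathbb{T}}p\big(L(\phi\,\delta),Lh_1,\dots,Lh_m\big)\,dx=0.
\end{equation}

This identity is linear in each of $\phi,h_1,\dots,h_m$. It therefore remains true when they are complex-valued, with $p$ extended complex-multilinearly. Given $a_j\in\mathbb{Z}^n$ and $b_j\in\mathbb{R}^n$, choose
$$\phi=e^{-\sqrt{-1}\,(a_1+\dots+a_m)\cdot x},\qquad
h_j=e^{\sqrt{-1}\,a_j\cdot x}\,b_j^2\quad(1\le j\le m).$$
By (\ref{wave}) the exponentials cancel, and the integrand in (\ref{multi}) is a constant, namely $2^{-m-1}$ times the left side of (\ref{pwf}). This proves (\ref{pwf}) for integer vectors $a_j$. A polynomial that vanishes at all integer points is zero, so (\ref{pwf}) holds in general. $\Box$

\section{The Gram determinant formula.}
\label{gram}

Our goal in this section is:

\begin{proposition}
\label{isgram}
$\sigma_P=c\cdot\Gram$, where $c=\sigma_P(e_1,\dots,e_{n-1})$.
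\end{proposition}

\subsection{The first step: Linearly dependent vectors.}

\begin{lemma}
\label{dep}
If $x_1,\dots,x_{n-1}$ are linearly dependent, then $\sigma_P(x_1,\dots,x_{n-1})=0$.
\end{lemma}

{\it Proof:} Replace each $a_j$ in (\ref{pwf}) by $\alpha_ja_j+\beta_jb_j$. By (\ref{bracket}) we obtain
$$(\alpha_1\cdots\alpha_m)^2\;\sigma_P\Big(\sum_{j=1}^m(\alpha_ja_j+\beta_jb_j),\,a_1,b_1,\dots,a_m,b_m\Big)=0.$$
By continuity in the $\alpha_j$, the first factor can be dropped. Thus $\sigma_P$ vanishes whenever $x_1$ lies in the span of the other arguments.

In the remaining case there is a relation $\sum_{i\ge2}\lambda_ix_i=0$ with some $\lambda_r\ne0$. Replace $x_r$ by $x_r+sx_1$, where $s\neq0$. The same linear combination now equals $s\lambda_rx_1$, so $x_1$ lies in the span of the other arguments and $\sigma_P$ vanishes. Let $s\to0$. $\Box$

\subsection{The second step: A reflection.}

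{\it Proof of Proposition \ref{isgram}:} Fix all the arguments of $\sigma_P$ but one. Let $E$ be the span of the fixed vectors, and let $q$ be $\sigma_P$ viewed as a quadratic form in the remaining one. Take $y\in E$ and $z\in E^\perp$. Lemma \ref{dep} gives $q(y)=0$. The orthogonal map equal to $1$ on $E$ and to $-1$ on $E^\perp$ does not move the fixed vectors, so $q(y+z)=q(y-z)$. By the parallelogram law,
$$q(y+z)=\tfrac12\big(q(y+z)+q(y-z)\big)=q(y)+q(z)=q(z).$$
Hence $\sigma_P$ is unchanged when we add to any argument a linear combination of the others. The Gram determinant has the same property.

Now compare $\sigma_P$ with $c\cdot\Gram$. Both vanish on linearly dependent vectors. For independent vectors, the property just proved allows us to apply the Gram-Schmidt process and assume that they are orthogonal. Both functions are quadratic in each vector, so we may assume that the vectors are orthonormal. Both are $O(n)$-invariant, so we may assume that the vectors are $e_1,\dots,e_{n-1}$. There both functions equal $c$. $\Box$

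\subsection{Conclusion: The proof of Theorem \ref{main}.}

Put $W(g)=P(g)-c\cdot\Pf(R_{ijkl})$, with $c$ as in Proposition \ref{isgram}. By that proposition and Lemma \ref{pfaff}, the symbol of $W$ is zero. By Lemma \ref{kernel}, $W(g)$ is a linear combination of complete contractions of $n/2$ Weyl tensors. Each of these has $n/2$ factors $\mathcal{W}_{ijkl}$ and $n$ factors $g^{ij}$, so
$$W(e^{2\phi}g)=e^{n\phi}e^{-2n\phi}\,W(g)=e^{-n\phi}\,W(g).$$
This proves Theorem \ref{main}. $\Box$

\medskip

We end with two observations. First, (\ref{hyp}) was used only on one torus, and only for metrics near the flat one.

Second, the proof also covers integrands that depend on an orientation. Suppose that $p$ is only $SO(n)$-invariant. Any $n-1$ vectors are fixed by the reflection in a hyperplane containing them, so $\sigma_P$ is still $O(n)$-invariant (compare \cite[Lemma 1.3]{FNN}). The argument then applies unchanged, and gives (\ref{concl}) with $W(g)$ an $SO(n)$-invariant polynomial of degree $n/2$ in the Weyl tensor.

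\end{document}
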